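\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\lf}{lf}

\begin{document}

\title{Stability in the Erd\H{o}s--Gallai Theorem on cycles and paths,\\ down to a third of the circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Erd\H{o}s--Gallai Theorem, an $n$-vertex graph without cycles of length at least $k$ has at most $\frac12(k-1)(n-1)$ edges. For $2$-connected graphs Kopylov lowered the bound to $\max\{h(n,k,2),h(n,k,t)\}$, where $t=\lfloor\frac{k-1}2\rfloor$ and $h(n,k,a)=\binom{k-a}2+a(n-k+a)$. F\"uredi, Kostochka, Luo and Verstra\"ete described the graphs with more than $\max\{h(n,k,3),h(n,k,t-1)\}$ edges.

We characterize the $2$-connected graphs with no cycle of length at least $k$ and more than $\max\{h(n,k,a),h(n,k,b)\}$ edges, for all $n\ge k$ and all $2\le a\le b\le t$ with $b\ge k/3$. After repeated deletion of vertices of small degree, such a graph either has fewer than $k$ vertices, which can be completed to a clique, or lies in the join of $K_{b+1}$ with a graph having no linear forest with $k-2b-2$ edges. The bound on the number of edges is tight, and the condition $b\ge k/3$ cannot be relaxed.
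\end{abstract}

\section{Introduction}

How many edges force a long path or a long cycle in an $n$-vertex graph? The first answer was given by Erd\H{o}s and Gallai in 1959. We write $c(G)$ for the length of a longest cycle in $G$.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]
Let $k\ge3$ and let $G$ have $n$ vertices. If $G$ has no $k$-vertex path, then $e(G)\le\frac12(k-2)n$. If $c(G)<k$, then $e(G)\le\frac12(k-1)(n-1)$.
\end{thm}

The extremal graphs for cycles consist of copies of $K_{k-1}$ glued at cut vertices, so one expects a better bound for $2$-connected graphs. Throughout the paper
\[t=\lfloor (k-1)/2\rfloor ,\]
and $G_1\vee G_2$ denotes the join of $G_1$ and $G_2$. For $n\ge k$ and $2\le a\le t$, let $H_{n,k,a}$ be the join of $K_a$ with the disjoint union of $K_{k-2a}$ and $n-k+a$ isolated vertices. This graph is $2$-connected, its circumference is $k-1$, and its number of edges is
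\[h(n,k,a):=\binom{k-a}2+a(n-k+a).\]
We use this formula also for $n<k$. The function $h$ is convex in $a$, and
\begin{equation}\label{diff}
h(n,k,a')-h(n,k,a)=(a'-a)\Big(n-2k+\frac{3a+3a'+1}2\Big).
\end{equation}

\begin{thm}[Kopylov~\cite{Kopy}]\label{kop}
Let $n\ge k\ge5$. Every $2$-connected $n$-vertex graph $G$ with $c(G)<k$ satisfies $e(G)\le\max\{h(n,k,2),h(n,k,t)\}$.
\end{thm}

Kopylov's proof deletes vertices of degree at most $\alpha$, one at a time, for as long as possible. What remains is the \emph{$\alpha$-core} of $G$. It is the largest subgraph with minimum degree at least $\alpha+1$, and it may be empty.

\section{Main results}

\subsection{Previous results}

Completing the work of F\"uredi, Kostochka and Verstra\"ete~\cite{FKV}, the paper~\cite{FKLV} moved both parameters in Theorem~\ref{kop} one step inwards.

\begin{thm}[F\"uredi, Kostochka, Luo, Verstra\"ete~\cite{FKLV}]\label{old}
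Let $n\ge k\ge9$, and let $G$ be a $2$-connected $n$-vertex graph with $c(G)<k$ and $e(G)>\max\{h(n,k,3),h(n,k,t-1)\}$. Then
\begin{itemize}
\item[$(a)$] $G\subseteq H_{n,k,2}$, or
\item[$(b)$] $k$ is odd and $G\subseteq H_{n,k,t}$, or
\item[$(c)$] $k$ is even and $G-A$ is a star forest for some set $A$ of at most $t$ vertices.
\end{itemize}
\end{thm}

Ma and Ning~\cite{MN} replaced $3$ by $\delta+1$ for graphs of minimum degree at least $\delta$. Ma and Yuan~\cite{MY} counted cliques in place of edges. Their main technical theorem allows other thresholds, but it rests on an analysis of the $(t-1)$-core, and the descriptions derived from it are again for the threshold $h(n,k,t-1)$. The next case, $h(n,k,t-2)$ with $k$ odd, was posed as a problem in~\cite[Section~6]{FKV} and again in~\cite{MN}.

Further from the extremal number, approximate descriptions are available. Fomin, Golovach, Sagunov and Simonov~\cite{FGSS} found a very dense or an almost complete bipartite subgraph in any graph whose circumference is close to its average degree. Christoph, M\"uyesser and Wigderson~\cite{CMW} showed that deleting $o(kn)$ edges from any graph with $c(G)<k$ leaves components with vertex covers of size at most $k$.

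\subsection{The essence of the main result}

A \emph{linear forest} is a graph whose components are paths. A path with one vertex is \emph{trivial}. Let $\lf(F)$ be the largest number of edges of a linear forest in $F$. A cycle has at most $2|A|$ edges meeting a given set $A$. Hence
\begin{equation}\label{cert}
\lf(F)\le k-2b-3\quad\text{implies}\quad c(K_{b+1}\vee F)<k .
\end{equation}
We show that, apart from vertices of small degree, a dense $2$-connected graph can avoid long cycles only in this way or by being small.

\begin{thm}\label{essence}
Let $n\ge k$, $2\le a\le b\le t$ and $k\le 3b$. If $G$ is a $2$-connected $n$-vertex graph with $c(G)<k$, then either $e(G)\le\max\{h(n,k,a),h(n,k,b)\}$ or
\begin{itemize}
\item[$(a)$] for some $2\le s<a$, the $s$-core of $G$ has at most $k-s$ vertices, or
\item[$(b)$] the $(k-2b-1)$-core of $G$ is a subgraph of $K_{b+1}\vee F$ for some $F$ with $\lf(F)\le k-2b-3$.
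\end{itemize}
\end{thm}

Since $k-2b-1<b$, statement $(b)$ also describes the $b$-core. When $n$ is much larger than $k$, the theorem applies as soon as $G$ has about two thirds of the extremal number of edges. It is sharp in three ways.

\emph{The number of edges.} The graphs $H_{n,k,a}$ and $H_{n,k,b}$ violate $(a)$ because their minimum degree is at least $a$. They violate $(b)$ because they contain $K_{k-b}$.

\emph{The range of $b$.} Let $k>3b$, and let $G$ be the join of $K_b$ with a large perfect matching. Then $c(G)=3b<k$, $\delta(G)=b+1$ and $e(G)>\max\{h(n,k,a),h(n,k,b)\}$. Deleting any $b+1$ vertices leaves a large matching. So the theorem is false for $k=3b+1$, and its version for the $b$-core is false for every $k>3b$.

\emph{The core.} Let $k\ge2b+4$. Take the join of $K_{b+1}$ with a large independent set. Add $k$ disjoint copies of $K_{k-2b-2}$, all completely joined to the same two vertices of $K_{b+1}$. This graph has circumference $k-1$ and minimum degree $k-2b-1$. It shows that $(b)$ fails for the $(k-2b-2)$-core.

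\subsection{A more detailed form of the main result}

We can also say exactly how the remaining vertices may be attached. Let $A\subseteq W\subseteq V(G)$. We say that $A$ \emph{dominates} $W$ if each vertex of $A$ is adjacent to all other vertices of $W$. A \emph{$W$-forest} is a linear forest in $G$ whose vertices of degree at most $1$ all lie in $W$. An edge is \emph{outside} $A$ if neither of its ends is in $A$.

The class $\mathcal C(n,k,s)$ consists of the $2$-connected $n$-vertex graphs with a set $W$ of $k-s$ vertices such that
\begin{itemize}
\item[---] the $s$-core is the complete graph on $W$, and
\item[---] every $W$-forest has fewer than $s$ vertices outside $W$.
\end{itemize}
The class $\mathcal J(n,k,b)$ consists of the $2$-connected $n$-vertex graphs $G$ with sets $A\subseteq W$ such that
\begin{itemize}
\item[---] $|A|=b+1$, $|W|\ge\min\{k,\,n-t+b+1\}$, and $A$ dominates $W$,
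\item[---] the $(k-2b-1)$-core is $G[W]$, and $\lf(G[W-A])\le k-2b-3$,
\item[---] every $W$-forest $L$ with $e(L-A)\ge k-2b-2$ satisfies $|W\cup V(L)|<k$.
\end{itemize}
The class $\mathcal J(n,k,t)$ is empty. If $n\ge k+t-b-1$, then $|W|\ge k$, and the last condition says that no $W$-forest has $k-2b-2$ edges outside $A$. The number $k-2b-2$ is at most $2(t-b)$, however large $n$ and $k$ are.

\begin{thm}\label{main} {\rm (Main Theorem)}
Let $n\ge k$, $2\le a\le b\le t$ and $k\le3b$. Let $G$ be a $2$-connected $n$-vertex graph with $e(G)>\max\{h(n,k,a),h(n,k,b)\}$. Then $c(G)<k$ if and only if $G$ is a spanning subgraph of a graph in
\[\mathcal J(n,k,b)\ \cup\bigcup_{2\le s<a}\mathcal C(n,k,s).\]
\end{thm}

The case $a=3$, $b=t-1$ gives Theorem~\ref{old} for all $k\ne10$; see Section~\ref{rest}. We do not reprove the case $k=10$. There $k=3b+1$, and the refined theorem of~\cite{FKLV} indeed needs an additional family.

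For $a=2$ the characterization can be stated in terms of $G$ alone.

\begin{cor}\label{berge}
Let $n\ge k$ and $2b+3\le k\le3b$. Let $G$ be a $2$-connected $n$-vertex graph with $e(G)>\max\{h(n,k,2),h(n,k,b)\}$. Then $c(G)<k$ if and only if $G$ has a set $A$ of $b+1$ vertices such that every $A$-forest has at most $k-2b-3$ edges outside $A$.
\end{cor}

Under a minimum degree condition, which is mild when $b$ is close to $t$, there are no exceptional vertices.

\begin{cor}\label{mindeg}
Let $n\ge k$ and $3\le k-2b\le\delta\le b$. Let $G$ be a $2$-connected $n$-vertex graph with $\delta(G)\ge\delta$ and $e(G)>\max\{h(n,k,\delta),h(n,k,b)\}$. Then $c(G)<k$ if and only if $G$ is a spanning subgraph of some $K_{b+1}\vee F$ with $\lf(F)\le k-2b-3$.
\end{cor}

\begin{cor}\label{paths}
Let $n\ge k$ and $2\le k-2b-2\le\delta\le b$. Let $G$ be a connected $n$-vertex graph with $\delta(G)\ge\delta$ and $e(G)>\max\{h(n,k-1,\delta),h(n,k-1,b)\}$. Then $G$ has no $k$-vertex path if and only if $G$ is a spanning subgraph of some $K_{b+1}\vee F$ with $\lf(F)\le k-2b-4$.
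\end{cor}

Taking $b=t-2$ addresses the problem from~\cite{FKV}. Let $k=2t+1\ge15$, $n\ge3t$ and $e(G)>h(n,k,t-2)$. Here $h(n,k,t-2)\ge h(n,k,2)$ by~\eqref{diff}. So a $2$-connected $G$ has $c(G)<k$ if and only if, for some set $A$ of $t-1$ vertices, no $A$-forest has three edges outside $A$. This is a criterion and not a list. If $\delta(G)\ge5$, it becomes a list: $G$ is a subgraph of $H_{n,k,t}$, of $H_{n,k,t-1}$, or of the join of $K_{t-1}$ with a graph consisting of two disjoint edges and isolated vertices.

\section{The proof idea}

\subsection{Maximal graphs}

Call $G$ \emph{$k$-maximal} if $c(G)<k$ and adding any edge creates a cycle of length at least $k$. In such a graph, any two nonadjacent vertices are joined by a path with at least $k$ vertices. Most of the work goes into the following form of the Main Theorem.

\medskip
\noindent{\bf Theorem~\ref{main}$'$.} \emph{Let $n\ge k$, $2\le a\le b\le t$ and $k\le3b$. Every $k$-maximal $2$-connected $n$-vertex graph $G$ with $e(G)>\max\{h(n,k,a),h(n,k,b)\}$ belongs to $\mathcal J(n,k,b)$ or to $\mathcal C(n,k,s)$ for some $2\le s<a$.}

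\subsection{Proof idea}

The classes $\mathcal C(n,k,s)$ come directly from Kopylov's argument~\cite{Kopy}, which is also used in~\cite{FKLV,MY}. Our contribution is the remaining case, in which $G$ has no large clique. We take a smallest subgraph $H$ with $e(H)>h(|V(H)|,k,b)$ and proceed in three steps.

First, any two nonadjacent vertices of $H$ have degree sum less than $k$ in $H$, although $H$ may have far more than $k$ vertices. Indeed, if a long path between them misses a neighbor of one end, then that end accounts for $2b$ vertices and the other end for $b+1$, which forces $k>3b$. Second, a degree count in the style of Chv\'atal~\cite{Ch}, together with two lemmas on linear forests, shows that $b+1$ vertices dominate $H$. Third, these vertices dominate the whole $(k-2b-1)$-core.

Certificates like~\eqref{cert} were used by H\"aggkvist~\cite{Ha} for nonhamiltonian graphs of large minimum degree. The idea of testing for a long cycle by linear forests attached to a dense subgraph, and the use of Fan's theorem in this context, appear in~\cite{FGSS}. Lemma~\ref{few} is modeled on the bound $3\delta-3$ of Voss and Zuluaga~\cite{VZ} for $3$-connected graphs with a longest cycle that is not dominating.

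\section{Tools}

\subsection{Classical theorems}

We write $d(x,P)$ for the number of neighbors of $x$ on a path $P$, and $uPv$ for the subpath of $P$ from $u$ to $v$. An \emph{$X$--$Y$ path} meets $X$ only in its first vertex and $Y$ only in its last vertex. It may be trivial.

\begin{thm}[Kopylov~\cite{Kopy}]\label{posa}
If $P$ is an $x,z$-path with $\ell$ vertices in a $2$-connected graph $G$, then $c(G)\ge\min\{\ell,\,d(x,P)+d(z,P)\}$.
\end{thm}

\begin{thm}[Fan~\cite{Fan}]\label{fan}
Any two vertices of a $2$-connected graph are joined by a path whose number of edges is at least the average degree of the other vertices of the graph.
\end{thm}

\begin{thm}[Menger; see~{\cite[Section 3.3]{Di}}]\label{menger}
Let $X$ and $Y$ be sets of at least two vertices in a $2$-connected graph, and suppose that some $X$--$Y$ path starts at $u$ and ends at $v$. Then there are two disjoint $X$--$Y$ paths such that one of them starts at $u$ and one of them ends at $v$.
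\end{thm}

\subsection{A claim on long paths}

\begin{lem}\label{ends}
Let $G$ be $2$-connected with $c(G)<k$. Let $P$ be an $x,z$-path with at least $k$ vertices and $d(z,P)\ge d$. Let $Q$ be an $x,y$-path with $q\ge1$ edges that meets $P$ only in $x$. Suppose that $y$ has neighbors $w_1,\dots,w_\tau$ on $P-x$, in this order, where $\tau\ge1$. Suppose also that $xPw_1$ has at least $q+1$ edges and that no two of the $w_i$ are consecutive on $P$. Then
\[k\ge q+2\tau+d.\]
\end{lem}

\begin{proof}
Let $P$ have $k+g$ vertices, and put $w_0=x$.

{\bf Case 1:} $z$ has a neighbor on $P$ before $w_\tau$. If a neighbor $v$ of $z$ precedes $w_i$, then the cycle $xPv\,zPw_i\,yQx$ has fewer than $k$ vertices. So at least $q+g+1$ vertices of $P$ lie strictly between $v$ and $w_i$.

Let $Z_1$ consist of the $q+1$ vertices just before $w_1$. For $i\ge2$ let $Z_i$ consist of the two vertices just before $w_i$. Then $Z_i\subseteq V(w_{i-1}Pw_i)-w_i$, so these sets are disjoint, and they contain no neighbor of $z$. Take the least $i$ such that a neighbor of $z$ precedes $w_i$. This neighbor lies on $w_{i-1}Pw_i$, so we can enlarge $Z_i$ by $g$ vertices and keep both properties. Counting the vertices of $P$ gives
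\[k+g\ge (q+1)+2(\tau-1)+g+d+1 .\]

{\bf Case 2:} the first neighbor $v$ of $z$ on $P$ does not precede $w_\tau$. Put $X=V(xPw_\tau)\cup V(Q)$ and $Y=V(vPz)$.

Each $p\in X-w_\tau$ is joined to $w_\tau$ by a path in $G[X]$ with at least $q+2\tau$ vertices. If $p\in V(Q)$, take $w_\tau PxQp$. Otherwise let $w_i$ be the first of $w_1,\dots,w_\tau$ after $p$. Then $pPxQy\,w_iPw_\tau$ has at least $(2i-1)+q+(2\tau-2i+1)$ vertices.

Each $p'\in Y-v$ is joined to $v$ by a path in $G[Y]$ with at least $d+1$ vertices. Indeed, if $v'$ is the last neighbor of $z$ before $p'$, then $vPv'\,zPp'$ contains $z$ and all its neighbors on $P$.

Apply Theorem~\ref{menger} to the $X$--$Y$ path $w_\tau Pv$. Since $|X\cap Y|\le1$, we obtain a cycle with at least $q+2\tau+d$ vertices. Hence $k>q+2\tau+d$.
\end{proof}

\subsection{Claims on linear forests}

\begin{lem}\label{lf}
If $\Delta(F)\le D$ and $\lf(F)\le D$, then $2e(F)\le(D+1)\lf(F)$.
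\end{lem}

\begin{proof}
We use induction on $|V(F)|$. Let $\ell=\lf(F)$; we may assume $\ell\ge1$. Let $x$ be a vertex of maximum degree. If $\lf(F-x)\le\ell-2$, then $2e(F)\le(D+1)(\ell-2)+2D$ and we are done. So suppose that $F-x$ has a linear forest with $\ell-1$ edges. We show that $e(F)\le\binom{\ell+1}2$, without using $D$.

If $x$ has degree $2$ in every linear forest with $\ell$ edges, attach a new pendant edge to $x$. This does not change $\lf(F)$, and it creates a linear forest with $\ell$ edges in which $x$ has degree $1$. So we may assume that $x$ is an end of a path $P_0$ of a spanning linear forest $L$ with $\ell$ edges. Put $\Delta=d(x)=\Delta(F)$.

Orient the paths of $L$ so that $x$ is the last vertex of $P_0$, and let $I$ be the set of their first vertices. Ends of different paths of $L$ are nonadjacent. So $I$ is independent, and each neighbor $w$ of $x$ has a successor $w^+$. Let $S$ be the set of these $\Delta$ successors.

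The linear forest $L-ww^++wx$ also has $\ell$ edges. In it, $w^+$ and all vertices of $I$ are ends of paths, and the path of $w^+$ contains at most one vertex of $I$. Thus $w^+$ has at most one neighbor in $I$. Exactly $\ell-\Delta$ vertices lie outside $S\cup I$. Therefore
\[e(F)\le\binom\Delta2+\Delta+(\ell-\Delta)\Delta\le\binom{\ell+1}2.\qedhere\]
\end{proof}

\begin{lem}\label{few}
Let $u\ge3$, $\beta\ge0$ and $1\le\mu\le u+3\beta$. If $\delta(F)\ge\beta+1$ and $\lf(F)\ge\mu$, then $F$ has a linear forest with at least $\mu$ edges and at most $u$ components.
\end{lem}

\begin{proof}
Among the linear forests with at least $\mu$ edges choose $L$ with the fewest components. Subject to this, let $L$ have the most edges. Subject to both, let a shortest component $Q$ of $L$ be as short as possible. Let $Q$ have $q\ge2$ vertices and ends $v,v'$. All neighbors of $v$ and $v'$ lie in $L$. Suppose that $L$ has more than $u$ components, and let $R\ne Q$ be one of them. We have the following.
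\begin{itemize}
\item[(i)] If $w\in V(R)$ is adjacent to $v$ or $v'$, then $R$ has at least $q$ vertices on each side of $w$.
\item[(ii)] If $w,w'\in V(R)$ are distinct and $vw,v'w'\in E(F)$, then $R$ has at least $q$ vertices strictly between $w$ and $w'$.
\item[(iii)] Neither $v$ nor $v'$ is adjacent to two consecutive vertices of $R$.
\end{itemize}
If (i) or (ii) fails, put $Q$ in place of the short, possibly empty, piece of $R$, and make that piece a separate path. If (iii) fails, move the end of $Q$ into $R$. In each case we lose no edges, and we get a path shorter than $Q$. Discarding it if it has no edges, we contradict the choice of $L$.

Let $n_i$ be the number of vertices of $R$ adjacent to exactly $i$ of $v,v'$. By (i)--(iii), the first such vertex with $i\ge1$ is preceded by at least $q$ vertices, and each of them is followed by at least $i$ vertices adjacent to neither $v$ nor $v'$. Hence
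\[|V(R)|\ge q+2n_1+3n_2\ge q+\tfrac32(n_1+2n_2).\]
Each of $v,v'$ has at least $\beta+2-q$ neighbors outside $Q$. Summing over $R$, we get
\[e(L-V(Q))\ge u(q-1)+3(\beta+2-q)=u+3\beta+(u-3)(q-2)\ge\mu .\]
This contradicts the minimality of the number of components.
\end{proof}

\subsection{Cycles and $W$-forests}

\begin{lem}\label{build}
Let $A$ dominate $W$ in $G$, where $|A|=s\ge1$. Let $L$ be a $W$-forest with $A\subseteq V(L)$ and $|V(L)|\ge k\ge3$. Each of the following implies $c(G)\ge k$:
\begin{itemize}
\item[\rm(i)] $L-A$ has at most $s$ components;
\item[\rm(ii)] some $s$ or fewer components of $L-A$ together have at least $k-2s$ edges;
\item[\rm(iii)] $k\le3s$ and $e(L-A)\ge k-2s$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (iii) implies (ii). If (ii) holds and (i) does not, keep $s$ components of $L-A$ with at least $k-2s$ edges and delete the others. The result is a $W$-forest with at least $s+s+(k-2s)=k$ vertices. So we may assume (i).

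Remove the edges of $L$ inside $A$, and let $f$ edges of $L$ have exactly one end in $A$. Count the ends of the paths of $L$, trivial paths twice. There are $2s-f$ ends in $A$ and at most $2s-f$ ends outside $A$. So there are at least as many paths with both ends in $A$ as paths with no end in $A$.

Arrange the paths cyclically as follows. First come the paths with exactly one end in $A$, each starting in $A$. Next come the paths with no end in $A$, each preceded by its own path with both ends in $A$. The remaining paths come last. Wherever two paths meet in this arrangement, one of the two ends is in $A$ and the other is in $W$. This gives a cycle through $V(L)$.
\end{proof}

\begin{lem}\label{links}
Let $G$ be $k$-maximal. Let $A$ dominate $W$, where $|A|=s\ge1$ and $G[W]$ is not complete. Then every linear forest in $G[W-A]$ with at most $s$ nontrivial components has fewer than $k-2s$ edges. In particular, $k-2s\ge1$, and if $k\le3s$, then $\lf(G[W-A])\le k-2s-1$.
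\end{lem}

\begin{proof}
Suppose that $L_0$ is such a forest with at least $k-2s$ edges. Add trivial paths so that $V(L_0)=W$. By Lemma~\ref{build}(ii), $r:=k-|W|\ge1$.

Let $P$ be a path with at least $k$ vertices between two nonadjacent vertices of $W$. A \emph{link} is a subpath of $P$ with at least two edges that meets $W$ exactly in its ends. Let $M$ be the union of $r$ links, or of all links if there are fewer. Then $M$ consists of $\ell\le r$ links and has $p\ge r$ vertices outside $W$.

Start with $L_0$ and treat the components $J$ of $M$ one at a time. At each $y\in V(J)\cap W$ delete at most $d_J(y)$ edges, so that the inner vertices of $J$ in $W$ become isolated and the two ends of $J$ become ends of different paths. (If they lie on one path, delete at the first end the edge leading towards the second.) Then add $J$. Only edges of $L_0$ are deleted, and none of them meets $A$. The result is a $W$-forest $L$ with $k-r+p\ge k$ vertices.

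The number of deleted edges is at most the number of edges of $M$ that meet $W-A$. These edges of $M$ are outside $A$, and so are the $p-\ell$ edges of $M$ outside $W$. Thus $e(L-A)\ge k-2s+p-\ell$. So $L-A$ has at most
\[(k-r+p-s)-(k-2s+p-\ell)=s-r+\ell\le s\]
components. This contradicts Lemma~\ref{build}(i).
\end{proof}

The last lemma goes in the opposite direction.

\begin{lem}\label{cut}
Let $Z$ be a cycle with at least $k$ vertices in a $2$-connected graph $G$, and let $W\subseteq V(G)$ with $|W|\ge2$.
\begin{itemize}
\item[\rm(i)] Some $W$-forest contains $V(Z)$ or has at least $k/2-1$ vertices outside $W$.
\item[\rm(ii)] Let $A\subseteq W$, $|A|=s$ and $1\le\mu:=k-2s\le s-3$. Then some $W$-forest $L$ with $e(L-A)\ge\mu$ contains $V(Z)$ or has at least $\mu$ vertices outside $W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ell=|V(Z)|$ and $i=|V(Z)\cap W|$.

(i) If $Z$ has an edge inside $W$, remove it. Suppose there is none. If $i\le1$, take two disjoint $V(Z)$--$W$ paths, one of them trivial if $i=1$. With the longer arc of $Z$ between them they form a path with at least $k/2+1$ edges that meets $W$ exactly in its ends. If $i\ge2$, then $W$ divides $Z$ into $i\le\ell/2$ arcs. Remove the interior of a shortest arc. The remaining path has at least $(\ell-i)(1-1/i)\ge\ell/2-1$ vertices outside $W$.

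(ii) Note that $\mu\le k/3-2$ and $e(Z-A)\ge k-2|A\cap V(Z)|\ge\mu$. If an edge of $Z$ joins a vertex of $A$ to a vertex of $W$, remove it. Suppose there is no such edge.

If $A\subseteq V(Z)$, then $Z-A$ has $s$ components, each with a vertex outside $W$. Delete a smallest one. At least $s-1\ge\mu$ vertices outside $W$ remain. At least $\mu$ edges outside $A$ remain too, because either the deleted component is trivial or all components are nontrivial.

Otherwise $e(Z-A)\ge\mu+2$, and we take the path $L$ from (i). We only need to check that $e(L-A)\ge\mu$. This is clear if at most two edges of $Z$ were removed, or if $i\le1$. In the remaining case all arcs have at least three edges, so $2\le i\le\ell/3$. Then $L$ has at least $(\ell-2i)(1-1/i)$ edges outside $W$. This expression is concave in $i$, so it is at least $\min\{\ell/2-2,\ell/3-1\}\ge\mu$.
\end{proof}

\section{Proof of Theorem~\ref{main}$'$}

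Let $G$ be as in Theorem~\ref{main}$'$.

\subsection{Disintegration}

The first claim is Kopylov's~\cite{Kopy}. We include its short proof.

\begin{claim}
There is $\kappa$ with $2\le\kappa\le t$ such that the $\kappa$-core of $G$ is $K_{k-\kappa}$, or else $\kappa=t$ and the $\kappa$-core is empty.
\end{claim}

\begin{proof}
If $\alpha+\alpha'\ge k-2$, then each vertex of the $\alpha$-core is adjacent to all other vertices of the $\alpha'$-core. Otherwise a longest path from the first core to the second has at least $k$ vertices. Its ends have at least $\alpha+1$ and $\alpha'+1$ neighbors on it, contrary to Theorem~\ref{posa}.

In particular, the $t$-core $K$ is complete. Suppose it is nonempty, and write $|V(K)|=k-\kappa$. Then $k-\kappa\ge t+2$, so $\kappa\le t$. Also $\kappa\ge2$, because $G$ is $2$-connected and $n\ge k$. The graph $K$ lies in both the $(k-\kappa-2)$-core and the $\kappa$-core. Any further vertex of the $\kappa$-core would be adjacent to all of $K$, and so would lie in the $t$-core. Hence the $\kappa$-core is $K$.
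\end{proof}

We can thus delete vertices of degree at most $\kappa$ until $k-\kappa$ vertices remain. So $e(G)\le h(n,k,\kappa)$, and by convexity $\kappa<a$ or $\kappa>b$.

Suppose $\kappa<a$, and let $W$ be the vertex set of the $\kappa$-core. Every $W$-forest with a vertex outside $W$ extends to a cycle through all of the clique $W$. So it has fewer than $\kappa$ vertices outside $W$, and $G\in\mathcal C(n,k,\kappa)$.

From now on let $\kappa>b$. Then $2b+3\le k\le3b$, so $b\ge3$. A clique with more than $k-b$ vertices would lie in the $\kappa$-core, which is too small. Hence
\begin{equation}\label{noclique}
\mbox{$G$ has no clique with more than $k-b$ vertices.}
\end{equation}

\subsection{A minimal dense subgraph}

Among the induced subgraphs $H$ of $G$ with $|V(H)|\ge b$ and $e(H)>h(|V(H)|,k,b)$, choose one with the fewest vertices.

\begin{claim}\label{dense}
The graph $H$ has more than $k-b$ vertices, is not complete, is $2$-connected, and has $\delta(H)\ge b+1$. Every nonempty $S\subseteq V(H)$ with $|V(H)-S|\ge b$ meets more than $b|S|$ edges of $H$.
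\end{claim}

\begin{proof}
For $b\le m\le k-b$ we have
\[h(m,k,b)-\binom m2=\tfrac12(k-b-m)(m+k-3b-1)\ge0 .\]
So $|V(H)|>k-b$, and $H$ is not complete by~\eqref{noclique}. Minimality gives the statement on $S$, and hence $\delta(H)\ge b+1$.

Write $h(m,k,b)=bm-g$, where $g=\frac12(k-b)(3b+1-k)$. The two factors are positive integers with sum $2b+1$, so $g\ge b$. If $H$ is not $2$-connected, then it is the union of two smaller induced subgraphs with at most one common vertex. Each has more than $b$ vertices. By minimality, $e(H)\le b(|V(H)|+1)-2g\le h(|V(H)|,k,b)$, a contradiction.
\end{proof}

\begin{claim}\label{closed}
If $x,z\in V(H)$ are distinct and nonadjacent, then $d_H(x)+d_H(z)\le k-1$.
\end{claim}

\begin{proof}
Let $P$ be a longest $x,z$-path in $G$. It has at least $k$ vertices. By Theorem~\ref{posa} and symmetry, it suffices to show that $N_H(x)\subseteq V(P)$.

Suppose that a component $D$ of $H-V(P)$ contains a neighbor of $x$. Then $z$ has no neighbor in $D$, since $c(G)<k$. So $H-V(D)$ has more than $b$ vertices, and Claim~\ref{dense} applies to every nonempty $S\subseteq V(D)$. Extend $P$ beyond $z$ inside $H-V(P)$ as far as possible. We get an $x,z'$-path $P'$ that avoids $D$, with $d(z',P')\ge b+1$.

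Call a pair $(S,w)$ a \emph{pocket} if $S\subseteq V(D)$, $w\in (V(D)+x)-S$, and
\begin{itemize}
\item[---] $H[S]$ is connected and contains a neighbor of $w$,
\item[---] every neighbor of $S$ in $H-S$ is $w$ or lies in $V(P)-x$,
\item[---] $H$ has an $x,w$-path whose vertices other than $x$ lie in $V(D)-S$.
\end{itemize}
The pair $(V(D),x)$ is a pocket. Choose a pocket $(S,w)$ with $|S|$ minimum. Let $\tau$ be the largest number of neighbors that a vertex of $S$ has in $V(H)\cap(V(P)-x)$. Then $\tau\ge1$, since otherwise $w$ separates $S$ from $z$ in $H$.

Form $J$ from $H[S+w]$ by adding a new vertex $w'$. Join $w'$ to $w$ and to those vertices of $S$ that attain the maximum $\tau$. The graphs $J-w$ and $J-w'$ are connected. If $J-v$ is disconnected for some $v\in S$, then it has a component that avoids the edge $ww'$. The vertex set of this component forms a smaller pocket with $v$. So $J$ is $2$-connected.

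In passing from $H$ to $J$, each vertex of $S$ loses at most $\tau-1$ edges, and no edge inside $S$ is lost. So $S$ meets more than $(b-\tau+1)|S|$ edges of $J$. At most $2|S|$ of them leave $S$. Hence the average degree in $J$ of the vertices of $S$ exceeds $2(b-\tau)$. By Theorem~\ref{fan}, a longest $w,w'$-path in $J$ has more than $2(b-\tau)$ edges, and it has at least two.

Remove $w'$ from this path and prepend the $x,w$-path of the pocket. We obtain an $x,y$-path $Q$ in $H[V(D)+x]$ with $q\ge\max\{1,2(b-\tau)\}$ edges, such that $y$ has $\tau$ neighbors $w_1,\dots,w_\tau$ on $P-x$, in this order. Since $P$ is a longest $x,z$-path, no two of them are consecutive on $P$, and $xPw_1$ has at least $q+1$ edges. Lemma~\ref{ends}, applied to $P'$ and $Q$, gives
\[k\ge q+2\tau+(b+1)\ge3b+1,\]
a contradiction.
\end{proof}

\subsection{Dominating vertices}

\begin{claim}\label{hubs}
At least $b+1$ vertices of $H$ are adjacent to all other vertices of $H$.
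\end{claim}

\begin{proof}
Let $U$ be the set of these vertices, and suppose that $u:=|U|\le b$. Put
\[F=H-U,\qquad\beta=b-u,\qquad\lambda=k-1-2u,\qquad p=|V(H)|-k+b\ge1 .\]
Then $\lambda>2\beta$, and $F$ has $N=p+\lambda+1-\beta$ vertices and minimum degree at least $\beta+1$. Every vertex of $F$ has a nonneighbor in $F$. By Claim~\ref{closed}, nonadjacent vertices of $F$ have degree sum at most $\lambda$ in $F$. Thus $\Delta:=\Delta(F)\le\lambda-\beta-1$. Subtracting the edges that meet $U$ from $e(H)>h(|V(H)|,k,b)$, we get
\begin{equation}\label{T}
2e(F)>T:=(\lambda+1-\beta)(\lambda-\beta)+2\beta p .
\end{equation}

Consider the convex function
\[\psi(\gamma)=(\lambda+1-\gamma)(\lambda-\gamma)+(N-\lambda-1+\gamma)\gamma .\]
If $\Delta\ge\lambda/2$, then $2e(F)\le\psi(\lambda-\Delta)$, because the nonneighbors of a vertex of degree $\Delta$ have degree at most $\lambda-\Delta$. If $\Delta<\lambda/2$, then $2e(F)\le N\lambda/2=\psi(\lambda/2)$. In both cases $2e(F)\le\max\{\psi(\beta),\psi(\lambda/2)\}$. But $\psi(\beta)=T-\beta p\le T$. Hence $T<N\lambda/2$, which rearranges to
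\[(\lambda+1-\beta)(\lambda-2\beta)<p(\lambda-4\beta).\]
The left side is positive, and it is at least $(\lambda+1)(\lambda-4\beta)$. So $\lambda>4\beta$ and $p>\lambda+1$.

The first of these inequalities says that $2u>4b+1-k\ge b+1$. Thus $u\ge3$. The second, with~\eqref{T}, gives
\[2e(F)>\lambda(\lambda+1)+\beta+\beta^2\ge\lambda(\lambda+1).\]
By Lemma~\ref{lf}, $\lf(F)\ge\lambda+1=k-2u$. Moreover $k-2u\le3b-2u=u+3\beta$. By Lemma~\ref{few}, $F$ has a linear forest with at least $k-2u$ edges and at most $u$ components. This contradicts Lemma~\ref{links}, applied to $U$ and $V(H)$.
\end{proof}

\subsection{The core}

Let $A_0$ be a set of $b+1$ vertices from Claim~\ref{hubs}. Let $W$ consist of $A_0$ and all vertices of $G$ adjacent to every vertex of $A_0$. Then $W\supseteq V(H)$, so $G[W]$ is not complete. Let $A\supseteq A_0$ be the set of all vertices of $W$ that are adjacent to all other vertices of $W$. Put
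\[s=|A|,\qquad m=|W|,\qquad\mu=k-2s,\qquad r=k-m,\qquad\rho=\max\{\mu+1,r\}.\]
We have $r\le b-1$ and $\mu+1\le k-2b-1\le b-1$, so $\rho\le b-1$. By Lemma~\ref{links}, $\mu\ge1$ and $\lf(G[W-A])\le\mu-1$. In particular, $b<s\le t$.

\begin{claim}\label{inside}
$e(G[W])\le h(m,k,s)$.
\end{claim}

\begin{proof}
No path with both ends in $W$ has more than $k$ vertices. Indeed, add the missing vertices of $A$ to such a path as trivial components, and call the result $L$. Then $L-A$ has at most $s+1$ components. If it has exactly $s+1$, then it has at least $\mu$ edges. So Lemma~\ref{build}(i) or (iii) applies.

Each $x\in W-A$ has a nonneighbor $z\in W-A$. An $x,z$-path with at least $k$ vertices cannot be extended inside $W$, so it contains all neighbors of $x$ and $z$ in $W$. By Theorem~\ref{posa}, $x$ has at most $k-1-2s=\mu-1$ neighbors in $W-A$. Now Lemma~\ref{lf} gives $e(G[W-A])\le\binom\mu2$. Hence $e(G[W])\le\binom s2+s(m-s)+\binom\mu2=h(m,k,s)$.
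\end{proof}

\begin{claim}\label{core}
The $\rho$-core of $G$ is $G[W]$.
\end{claim}

\begin{proof}
The graph $G[W]$ has minimum degree at least $s>\rho$, so it lies in the $\rho$-core. Suppose that the $\rho$-core has a vertex outside $W$. This vertex has a nonneighbor in $A$. So a longest path $P$ from a vertex $x\in A$ to a vertex $z$ of the $\rho$-core has at least $k$ vertices. By its choice, $A\subseteq V(P)$ and $d(z,P)\ge\rho+1$.

If $W\subseteq V(P)$, then $d(x,P)+d(z,P)\ge(m-1)+(r+1)=k$, contrary to Theorem~\ref{posa}. So there is $y\in W-V(P)$. It is adjacent to all of $A$, so no two vertices of $A$ are consecutive on $P$. Lemma~\ref{ends} with $Q=xy$, $\tau=s-1$ and $d=\mu+2$ gives $k\ge1+2(s-1)+\mu+2=k+1$, a contradiction.
\end{proof}

\begin{claim}\label{size}
If $r\ge1$, then $n-m<t-b$.
\end{claim}

\begin{proof}
Let $\sigma=s-b$, so that $1\le\sigma\le t-b$. By Claims~\ref{inside} and~\ref{core},
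\[h(m,k,b)+b(n-m)=h(n,k,b)<e(G)\le h(m,k,s)+\rho(n-m).\]
With~\eqref{diff} this gives
\[(b-\rho)(n-m)<\sigma\Big(3b-k-r+\frac{3\sigma+1}2\Big).\]
The last factor is at most $b-r$, because $k-2b\ge2\sigma+1$. It is also at most $3b-k+2\sigma-1=b-(\mu+1)$, because $r\ge1$ and $\sigma\ge1$. So it is at most $b-\rho$, which is positive. Hence $n-m<\sigma$.
\end{proof}

By Claim~\ref{size}, $m\ge\min\{k,n-t+b+1\}$. It follows that $r<t-b$, and so $\rho\le k-2b-1<b$. Since $G[W]$ has minimum degree at least $b+1$, Claim~\ref{core} shows that it is also the $(k-2b-1)$-core of $G$.

Finally, $A_0$ dominates $W$ and $k\le3|A_0|$. Lemma~\ref{links} gives $\lf(G[W-A_0])\le k-2b-3$. Let $L$ be a $W$-forest with $e(L-A_0)\ge k-2b-2$. Add the missing vertices of $W$ to $L$ as trivial components. Lemma~\ref{build}(iii) then gives $|W\cup V(L)|<k$. Thus $G\in\mathcal J(n,k,b)$, with the sets $A_0$ and $W$. This proves Theorem~\ref{main}$'$. \qed

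\section{Proof of Theorem~\ref{main} and its consequences}\label{rest}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{essence}]
If $c(G)<k$, add edges until the graph is $k$-maximal, and apply Theorem~\ref{main}$'$. This proves one direction of Theorem~\ref{main}. It also proves Theorem~\ref{essence}, since adding edges can only enlarge a core.

Conversely, suppose that a graph in one of the classes has a cycle of length at least $k$. For $\mathcal C(n,k,s)$ we have $s\le t-1\le k/2-1$. So Lemma~\ref{cut}(i) gives a $W$-forest with at least $s$ vertices outside $W$, which is forbidden. For $\mathcal J(n,k,b)$ put $\mu=k-2b-2$. Then $1\le\mu\le|A|-3$ and $k-|W|\le t-b-1\le\mu$. So Lemma~\ref{cut}(ii) gives a $W$-forest $L$ with $e(L-A)\ge\mu$ and $|W\cup V(L)|\ge k$, which is forbidden as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{berge}]
If $A$ exists, then $c(G)<k$ by Lemma~\ref{cut}(ii) with $W=A$. Now let $c(G)<k$. By Theorem~\ref{main} with $a=2$, the graph $G$ is a spanning subgraph of a member of $\mathcal J(n,k,b)$. Theorem~\ref{kop} gives $h(n,k,t)>h(n,k,2)$. Using~\eqref{diff}, $2k\ge4t+2$ and $2b\ge t+1$, we get
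\[n>2k-\tfrac12(3t+7)\ge k+t-b-2 .\]
Hence $|W|\ge k$. Every $A$-forest is a $W$-forest, so it has at most $k-2b-3$ edges outside $A$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{mindeg} and~\ref{paths}]
For Corollary~\ref{mindeg}, apply Theorem~\ref{main} with $a=\delta$. For $\alpha<\delta$, the $\alpha$-core of $G$ is $G$ itself. This excludes the classes $\mathcal C(n,k,s)$ and gives $W=V(G)$. The converse is~\eqref{cert}.

For Corollary~\ref{paths}, let $G$ have no $k$-vertex path. Join a new vertex $v$ to all of $G$. The new graph is $2$-connected and has circumference less than $k+1$. Also $h(n+1,k+1,i+1)=h(n,k-1,i)+n$ for all $i$. By Corollary~\ref{mindeg} with parameters $k+1$, $b+1$ and $\delta+1$, the new graph is a spanning subgraph of some $K_{b+2}\vee F$ with $\lf(F)\le k-2b-4$. The vertex $v$ is adjacent to all other vertices of this join, so deleting it leaves a copy of $K_{b+1}\vee F$. Conversely, a path in $K_{b+1}\vee F$ has at most $2(b+1)+\lf(F)\le k-2$ edges.
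\end{proof}

\noindent{\bf Remark.} To recover Theorem~\ref{old} for $k\ne10$, take $a=3$ and $b=t-1$. In a $2$-connected graph, every edge lies on a path with both ends in any prescribed set of at least two vertices.

So in a member of $\mathcal C(n,k,2)$ the vertices outside $W$ are independent and have degree $2$. Two of them with different neighborhoods would give a forbidden $W$-forest. Hence the graph is $H_{n,k,2}$.

In a member of $\mathcal J(n,k,t-1)$ we have $|A|=t$ and $|W|\ge k$. If $k$ is odd, there is no edge outside $A$, and the graph lies in $H_{n,k,t}$. If $k$ is even, no path with both ends in $A$ has two edges outside $A$. By Theorem~\ref{menger}, deleting $A$ leaves a forest. Suppose that one of its trees has two leaves at distance at least $3$. They must have the same unique neighbor in $A$. By $2$-connectivity, some vertex of the tree has another neighbor in $A$. This vertex is at distance at least $2$ from one of the two leaves, a contradiction. So deleting $A$ leaves a star forest.

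\end{document}
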